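\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}

\newcommand{\Mo}[1]{M_{0,#1}}
\newcommand{\Mb}[1]{\overline{M}_{0,#1}}
\newcommand{\Mt}[1]{\widetilde{M}_{0,#1}}
\newcommand{\Sym}[1]{\mathbb{S}_{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tb}{\overline{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\title{The invariant form of Fulton's question in codimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keel and McKernan proved that every effective divisor on the moduli space of stable rational curves with $n$ unordered marked points is equivalent to an effective sum of boundary divisors. We show that the corresponding statement in codimension $2$ is false for all $n\ge9$, and hence on the space of stable hyperelliptic curves of any genus $g\ge4$. The counterexample is the locus of nine points that form three fibers of a map of degree $3$. In codimension $2$ no cycle in the boundary can be a counterexample. We deduce that the statement fails in every codimension $k$ with $2\le k\le n-8$.
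\end{abstract}
\maketitle

\section{The main result}

A boundary stratum of $\Mb{n}$ is the closure of the locus of stable $n$-pointed rational curves with a given dual tree. Fulton asked whether every effective cycle on $\Mb{n}$ is equivalent to an effective sum of strata (see \cite{km}). Keel and Vermeire \cite{vermeire} found a divisor for which this fails. Their example disappears after symmetrization: by a theorem of Keel and McKernan \cite{km}, the boundary divisors do generate the effective cone of
\[
\Mt{n}=\Mb{n}/\Sym{n}.
\]
This leaves the invariant form of the question: do the strata generate the cone of effective cycles of codimension $k$ on $\Mt{n}$? For $n=2g+2$ it is a question about stable hyperelliptic curves of genus $g$.

The first case beyond divisors is $k=2$. Here the invariant Chow group has a basis of classes $d_{a,b,c}$, the sums of the strata of chains of three components carrying $a$, $b$ and $c$ marked points. The question is thus whether an effective cycle can have a negative coordinate. We show that it can.

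Let $\Tb_3\subset\Mb9$ be the closure of the locus where $\{x_1,x_2,x_3\}$, $\{x_4,x_5,x_6\}$ and $\{x_7,x_8,x_9\}$ are fibers of one map $\PP^1\to\PP^1$ of degree $3$. Let $\Tb_3^{inv}$ be the sum of its translates, one for each of the $280$ partitions of nine points into triples.

\begin{theorem}\label{main}
For every $n\ge9$, the cone of effective codimension-$2$ cycles on $\Mt{n}$ is not generated by boundary strata, nor by effective cycles supported in the boundary. More precisely:
\begin{enumerate}
\item the coefficient of $d_{2,1,6}$ in $[\Tb_3^{inv}]$ equals $-\frac{10}{9}$;
\item there is a constant $\epsilon>0$ such that, for every $n\ge9$, some invariant effective cycle on $\Mb{n}$ has a negative coefficient at $d_{2,1,n-3}$ and at every $d_{a,b,c}$ with $a+b\le\epsilon n$.
\end{enumerate}
\end{theorem}

\begin{proof}
To a codimension-$2$ class $\gamma$ on $\Mb{n}$ we attach two numbers: its intersection $\kappa(\gamma)$ with $\kappa_{n-5}$, and the sum $F(\gamma)$ of its degrees under the $\binom n2$ maps that forget two points. Both are $\Sym{n}$-invariant. By Corollary \ref{codimtwo}, the linear form $4\kappa-F$ equals $1$ on the strata that make up $d_{2,1,n-3}$, and it vanishes on all other codimension-$2$ strata. Proposition \ref{numbers} gives
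\[
\kappa(\Tb_3)=11,\qquad F(\Tb_3)=45,
\]
so that $4\kappa-F$ equals $-1$ on $\Tb_3$. There are $252$ strata in $d_{2,1,6}$. Its coefficient in $[\Tb_3^{inv}]$ is therefore $-280/252=-10/9$, which is (1).

Part (2) is deduced from (1) in Proposition \ref{many}, by pulling back along forgetful maps. Finally, by Proposition \ref{boundary}, an invariant effective cycle supported in the boundary has no negative coefficient.
\end{proof}

\noindent The basis has about $n^2/4$ elements, so for large $n$ a positive proportion of the coordinates in (2) is negative. The same locus gives counterexamples in higher codimension.

\begin{theorem}\label{higher}
Let $k\ge2$. Assume that $n\ge k+8$, or that $k$ is even and $n=k+7$. Then the cone of effective codimension-$k$ cycles on $\Mt{n}$ is not generated by boundary strata.
\end{theorem}

\begin{proof}
Definition \ref{defbeta} extends $4\kappa-F$ to an invariant linear form $\beta$ in codimension $k$. It is nonnegative on all strata by Corollary \ref{betastrata}. Proposition \ref{negative} provides an effective cycle on which it is negative.
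\end{proof}

\begin{corollary}
Let $\overline{H}_g$ be the moduli space of stable complex hyperelliptic curves of genus $g\ge4$. For $2\le k\le 2g-6$, the boundary strata do not generate the cone of effective codimension-$k$ cycles on $\overline{H}_g$.
\end{corollary}

\begin{proof}
Admissible double covers give a bijective morphism $\Mt{2g+2}\to\overline{H}_g$. It identifies the rational Chow groups, the effective cones and the strata of the two spaces.
\end{proof}

For ordered points, Chen and Coskun \cite{cc} proved that the codimension-$2$ strata of $\Mb{n}$ are extremal, and Schaffler \cite{schaffler} studied surfaces in $\Mb7$ that lie outside the cone of strata. Rulla \cite{rulla} studied effective divisors on partial quotients of $\Mb{n}$. For curves, the invariant question governs the ample cone of $\overline{M}_g$, by \cite{gkm}. The Keel--Vermeire divisor is the locus of three fibers of a map of degree $2$, and $\Tb_3$ is modeled on it. The locus of four fibers of a map of degree $2$ also has codimension $2$. Its invariant class was computed by Faber and Pagani \cite{fp}, and all its coefficients are positive.

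We do not determine the effective cone itself. In codimension $2$ and characteristic $0$, we leave open the cases $n=7$ and $n=8$. In characteristic $2$ we settle these as well, in Section \ref{fano}, and the answer is again negative.

We work over an algebraically closed field of any characteristic, and Chow groups have rational coefficients. Rational and numerical equivalence agree on $\Mb{n}$ by \cite{keel}. We identify cycles on $\Mt{n}$ with $\Sym{n}$-invariant cycles on $\Mb{n}$.

\section{Invariant boundary strata}

The stratum of a stable tree is the product, over its vertices $v$, of the spaces $\Mb{\mathrm{val}(v)}$. The classes of the strata span the Chow groups of $\Mb{n}$ (\cite{keel}). For $S\subseteq[n]=\{1,\dots,n\}$ with $|S|\ge3$, we write $\pi_S\colon\Mb{n}\to\Mb{S}$ for the map that keeps the points in $S$. It is flat. The pull-back of a stratum is the sum of the strata obtained by distributing the forgotten points among its vertices.

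\begin{notation}
We follow \cite{fp}. If $[n]=A\sqcup B\sqcup C$ with $|A|,|C|\ge2$ and $|B|\ge1$, then $(A|B|C)$ denotes the stratum of chains of three components marked by $A$, $B$ and $C$, in this order. We call $(|A|,|B|,|C|)$ its \emph{type}. The sum of the distinct strata of type $(a,b,c)$ is $d_{a,b,c}=d_{c,b,a}$.
\end{notation}

\begin{lemma}\label{basis}
The classes $d_{a,b,c}$ with $a\le c$ form a basis of $A^2(\Mb{n})^{\Sym{n}}$.
\end{lemma}

\begin{proof}
They span, because the strata span $A^2(\Mb{n})$. By \cite[Section 7]{kontman}, the linear relations among codimension-$2$ strata are generated as follows. Take a boundary divisor, a vertex of its tree, and four half-edges $i,j,k,l$ at that vertex. Pull back the relation $(ij|kl)-(ik|jl)$ from $\Mb4$ to the divisor, and push it forward to $\Mb{n}$.

At most one of the four half-edges is not a marking. Hence one of the transpositions $(jk)$ and $(il)$ belongs to $\Sym{n}$, and it changes the sign of the relation. So every relation has average zero in the vector space freely spanned by the strata, and there is no nonzero invariant relation.
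\end{proof}

Let $\gamma$ be an invariant codimension-$2$ class on $\Mb{m}$, and let $z_{a,b,c}=z_{c,b,a}$ be its coefficients. By the rule for pulling back strata, the coefficient of $d_{a,b,c}$ in the class $\sum_{|S|=m}\pi_S^*\gamma$ on $\Mb{n}$ is
\begin{equation}\label{pull}
\sum_{\substack{a'+b'+c'=m\\ a',c'\ge2,\ b'\ge1}} z_{a',b',c'}\binom{a}{a'}\binom{b}{b'}\binom{c}{c'}.
\end{equation}

\section{A linear form that is nonnegative on strata}

Let $\pi\colon\Mb{n+1}\to\Mb{n}$ forget the last point, and put $\kappa_d=\pi_*(\psi_{n+1}^{d+1})$. We use two standard facts. The restriction of $\kappa_d$ to a stratum is the sum of the classes $\kappa_d$ of its factors (\cite{ac}). Moreover,
\[
\int_{\Mb{d+3}}\kappa_d=\int_{\Mb{d+4}}\psi_{d+4}^{d+1}=1.
\]

\begin{definition}
For a class $\gamma\in A_d(\Mb{n})$ of dimension $d\ge1$, we set
\[
K_\gamma(x)=\sum_{\substack{S\subseteq[n]\\ |S|\ge d+3}}x^{|S|}\,\bigl(\kappa_d\cdot\pi_{S*}\gamma\bigr).
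\]
\end{definition}

This polynomial is linear in $\gamma$, and it does not change when the markings are permuted. Call a vertex of a tree \emph{special} if its valence is at least $4$. The \emph{branches} at a vertex are the sets of markings reached through its half-edges. They form a partition of $[n]$.

\begin{lemma}\label{Kstrata}
Let $\sigma$ be a stratum of dimension $d\ge1$. If its tree has more than one special vertex, then $K_\sigma=0$. Otherwise the special vertex has valence $d+3$, and
\[
K_\sigma(x)=\prod_{i=1}^{d+3}\bigl((1+x)^{n_i}-1\bigr),
\]
where $n_1,\dots,n_{d+3}$ are the sizes of the branches at that vertex.
\end{lemma}

\begin{proof}
At each vertex, $\pi_S$ forgets the half-edges whose branch misses $S$. If this happens at a special vertex, then the dimension drops and $\pi_{S*}[\sigma]=0$. If not, then $\pi_S$ maps $\sigma$ isomorphically onto a stratum with the same special vertices. By the two facts above, the degree of $\kappa_d$ on that stratum is $1$ if there is a single special vertex, and $0$ otherwise. In the first case, $K_\sigma$ is therefore the generating function of the sets $S$ that meet every branch.
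\end{proof}

\begin{definition}\label{defbeta}
For $\gamma\in A_d(\Mb{n})$ with $d\ge1$, of codimension $k=n-3-d$, we set
\[
\beta(\gamma)=
\begin{cases}
\phantom{-}(-2)^{-d-3}\,K_\gamma(-2) & \text{if $k$ is even},\\
-(-2)^{-d-2}\,K'_\gamma(-2) & \text{if $k$ is odd}.
\end{cases}
\]
\end{definition}

\begin{corollary}\label{betastrata}
The form $\beta$ is $\Sym{n}$-invariant and nonnegative on strata. It vanishes on all strata except the following ones, which have a single special vertex.
\begin{enumerate}
\item If $k$ is even and all the $n_i$ are odd, then $\beta(\sigma)=1$.
\item If $k$ is odd and exactly one size $n_i$ is even, then $\beta(\sigma)=n_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $m$ is odd, then $(1+x)^m-1$ takes the value $-2$ at $x=-2$. If $m$ is even, it vanishes there, with derivative $-m$. Now apply Lemma \ref{Kstrata}.
\end{proof}

In codimension $2$, the numbers $\kappa(\gamma)$ and $F(\gamma)$ from the proof of Theorem \ref{main} are the coefficients of $x^n$ and $x^{n-2}$ in $K_\gamma$.

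\begin{corollary}\label{codimtwo}
Let $n\ge7$. On a codimension-$2$ stratum, the pair $(\kappa,F)$ equals $(1,3)$ in type $(2,1,n-3)$, equals $(1,4)$ in type $(2,n-4,2)$, and equals $(0,0)$ in all other types. In particular, $\beta=4\kappa-F$ on $A^2(\Mb{n})$.
\end{corollary}

\begin{proof}
The two types named are the only ones with a single special vertex. Their branch sizes are $(3,1,\dots,1)$ and $(2,2,1,\dots,1)$, so their polynomials are
\[
x^{n-2}(3+3x+x^2)\qquad\text{and}\qquad x^{n-2}(2+x)^2.
\]
It follows that $\beta$ and $4\kappa-F$ agree on all strata.
\end{proof}

\section{Loci of linearly dependent divisors}

The locus $\Tb_3$ is the first of a series. Fix $r\ge3$, put $n=r^2$, and divide $[n]$ into $r$ consecutive blocks of size $r$. Given a point of $(\PP^1)^n$, let $f_j$ be the binary form of degree $r$ whose zeros are the coordinates in the $j$th block. This defines a finite flat map
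\[
\phi\colon(\PP^1)^n\to(\PP^r)^r .
\]
Let $V\subset(\PP^r)^r$ be the locus where $f_1,\dots,f_r$ are linearly dependent. It is cut out by the maximal minors of a generic $r\times(r+1)$ matrix, so it is reduced and irreducible of codimension $2$. Let $W=\phi^{-1}(V)$ be the scheme-theoretic preimage.

\begin{lemma}\label{reduced}
The scheme $W$ has pure codimension $2$ and is generically reduced. The configurations of $n$ distinct points are dense in it.
\end{lemma}

\begin{proof}
Since $\phi$ is finite and flat, each component of $W$ dominates $V$. Since $\phi$ is \'etale at configurations of distinct points, it suffices to find one point of $V$ for which $f_1\cdots f_r$ has distinct roots. In an affine coordinate, take $f_1$ monic and separable of degree $r$. Take $f_2=f_1+\lambda$ and $f_3=f_1+\mu$ with general constants $\lambda$ and $\mu$, and take the other forms general.
\end{proof}

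\begin{definition}
The scheme $W$ is $PGL_2$-invariant. Its configurations of distinct points thus define a closed subset $T_r\subset\Mo{n}$ of pure codimension $2$. We let $\Tb_r$ be its closure in $\Mb{n}$, with the reduced structure.
\end{definition}

Three pairwise coprime binary cubics are dependent exactly when they belong to a pencil without base points. So for $r=3$ this is the locus of Theorem \ref{main}.

\begin{proposition}\label{numbers}
We have
\[
\kappa(\Tb_r)=\frac{(r-1)r(r+1)(3r+2)}{24},\qquad
F(\Tb_r)=\frac{r^2(r-1)(r+2)}{2},\qquad
\beta(\Tb_r)=-\binom r3 .
\]
\end{proposition}

\begin{proof}
We begin with $F$. Let $H_j$ be the hyperplane class of the $j$th factor of $(\PP^r)^r$. The variety $V$ is the degeneracy locus of the tautological map $\bigoplus_j\mathcal{O}(-H_j)\to\mathcal{O}^{r+1}$. Porteous' formula (\cite[Theorem 14.4]{fulton}) gives
\[
[V]=\sum_{j\le l}H_jH_l .
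\]
Let $h_i$ be the point class of the $i$th factor of $(\PP^1)^n$. Then $\phi^*H_j$ is the sum of the $h_i$ over the $j$th block. Hence the coefficient of $h_ih_{i'}$ in $[W]=\phi^*[V]$ is $2$ if $i$ and $i'$ lie in the same block, and $1$ otherwise.

This coefficient is the degree on $W$ of the projection that forgets $i$ and $i'$. Move three of the remaining points to $0,1,\infty$. By Lemma \ref{reduced}, we see that it is also the degree of $\Tb_r$ over $\Mb{[n]\setminus\{i,i'\}}$. Therefore
\[
F(\Tb_r)=\binom{r^2}{2}+r\binom r2=\frac{r^2(r-1)(r+2)}{2}.
\]

Next we compute $\kappa(\Tb_r)=\psi_{n+1}^{n-4}\cdot\pi^*[\Tb_r]$. By Kapranov \cite{kapranov}, $\psi_{n+1}$ is the pull-back of the hyperplane class under a birational morphism $\Mb{n+1}\to\PP^{n-2}$. On $\Mo{n+1}$ this morphism is the open embedding that places the last point at $\infty$ and records the others up to translation and scaling. Every component of $\pi^{-1}(\Tb_r)$ meets $\Mo{n+1}$ and has multiplicity one. So, again by Lemma \ref{reduced}, $\kappa(\Tb_r)$ is the degree of the affine cone $W\cap\mathbb{A}^n$.

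On $\mathbb{A}^n$ we can take the $f_j$ monic. Then $W$ is cut out by the maximal minors of the $(r-1)\times r$ matrix of coefficients of $f_2-f_1,\dots,f_r-f_1$. The entries of its $s$th column are homogeneous of degree $s$. Put $N=1+\dots+r$, and let $R$ be the coordinate ring of $\mathbb{A}^n$. The ideal $I$ of minors has codimension $2$, so the Hilbert--Burch complex
\[
0\to R(-N)^{r-1}\to\bigoplus_{s=1}^rR(-N+s)\to R\to R/I\to0
\]
is exact (\cite[Theorem 20.15]{eisenbud}). From the Hilbert series, the degree of $R/I$ is
\[
\frac12\Bigl((r-1)N^2-\sum_{s=1}^r(N-s)^2\Bigr)
=\frac12\Bigl(N^2-\sum_{s=1}^rs^2\Bigr)
=\frac{(r-1)r(r+1)(3r+2)}{24}.
\]
Finally,
\[
4\kappa-F=\frac{r(r-1)}6\bigl((r+1)(3r+2)-3r(r+2)\bigr)=-\binom r3 .\qedhere
\]
\end{proof}

\begin{remark}
The method can be checked on the locus in $\Mb8$ of four pairs in a pencil. Its class in $(\PP^1)^8$ is the pull-back of $\sum_{j<l}H_jH_l$ from $(\PP^2)^4$, so $F=24$. Its cone is defined by a $3\times2$ matrix with columns of degrees $1$ and $2$, so $\kappa=7$. Now sum over the $105$ translates. Corollary \ref{codimtwo} gives the coefficients $105\cdot4/168=5/2$ at $d_{2,1,5}$ and $105\cdot3/210=3/2$ at $d_{2,4,2}$. These are the values found in \cite{fp} by a different method.
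\end{remark}

\section{Cycles supported in the boundary}

We now show that a counterexample in codimension $2$ has to meet $\Mo{n}$. Let $m\ge3$. For $2\le a\le m-1$, let $\delta_a$ be the sum of the boundary divisors of $\Mb{m+1}$ with exactly $a$ points on the component that does not carry the last point. The proof of Lemma \ref{basis} shows that the $\delta_a$ form a basis of $A^1(\Mb{m+1})^{\Sym{m}}$. Averaging the usual boundary expressions for $\psi_{m+1}$ gives
\begin{equation}\label{psi}
\psi_{m+1}=\sum_{a}\frac{a(a-1)}{m(m-1)}\,\delta_a .
\end{equation}
The next lemma is known (see \cite{km,rulla}). We include a proof that works in any characteristic.

\begin{lemma}\label{onepoint}
The class of an $\Sym{m}$-invariant effective divisor $D$ on $\Mb{m+1}$ is a nonnegative combination of the $\delta_a$.
\end{lemma}

\begin{proof}
We may assume that $D$ contains no boundary divisor. Write $[D]=\sum c_a\delta_a$. A general fiber of the map that forgets the last point has degree $m$ on $\delta_{m-1}$ and degree $0$ on the other $\delta_a$. Hence $c_{m-1}\ge0$, which settles the case $m=3$.

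For $m\ge4$, restrict $D$ to a component of $\delta_{m-1}$. This component is a copy of $\Mb{m}$, with normal bundle $-\psi_m$, and it is disjoint from the other components of $\delta_{m-1}$. By \eqref{psi}, we obtain an $\Sym{m-1}$-invariant effective divisor of class
\[
\sum_{a=2}^{m-2}\Bigl(c_a-\frac{a(a-1)}{(m-1)(m-2)}\,c_{m-1}\Bigr)\delta_a .
\]
Its coefficients are nonnegative by induction. Hence all $c_a\ge0$.
\end{proof}

\begin{proposition}\label{boundary}
An invariant effective codimension-$2$ cycle supported in the boundary of $\Mb{n}$ is equivalent to a nonnegative combination of the $d_{a,b,c}$.
\end{proposition}

\begin{proof}
It suffices to treat the $\Sym{n}$-average of a prime divisor $Z$ in a boundary divisor $\Mb{m+1}\times\Mb{n-m+1}$. First average $Z$ over $\Sym{m}\times\Sym{n-m}$. The resulting class is the sum of the pull-backs of two divisor classes, one from each factor. Restricting to general fibers of the two projections, we see that both are classes of invariant effective divisors. By Lemma \ref{onepoint}, both are nonnegative combinations of boundary divisors. Now push forward to $\Mb{n}$ and average over $\Sym{n}$.
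\end{proof}

\section{Adding marked points}

We first stay in codimension $2$. For $n\ge9$, consider the invariant effective cycle
\[
Z_n=\sum_{|S|=9}\pi_S^*\Tb_3^{inv}
\]
on $\Mb{n}$.

\begin{proposition}\label{many}
The coefficient of $d_{2,1,n-3}$ in $[Z_n]$ is $-\frac{10}9\binom{n-3}6$. There is an $\epsilon>0$, independent of $n$, such that the coefficient of $d_{a,b,c}$ is negative whenever $a+b\le\epsilon n$.
\end{proposition}

\begin{proof}
We apply \eqref{pull} with $m=9$ and $z_{2,1,6}=-10/9$. For $(a,b)=(2,1)$, only the term $(a',b',c')=(2,1,6)$ is nonzero. This proves the first statement.

Let $C$ be the sum of $|z_{a',b',c'}|$ over the other triples. Choose $0<\epsilon\le1/12$ with $12\epsilon C<10/9$. If $a+b\le\epsilon n$, then $n\ge36$ and $c-5\ge n/2$. For any other triple, put $e=6-c'=(a'-2)+(b'-1)\ge1$. We have
\[
\binom{a}{a'}\le\binom a2a^{a'-2},\qquad
\binom{b}{b'}\le b\cdot b^{b'-1},\qquad
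\binom{c}{c'}\le\binom c6\Bigl(\frac{6}{c-5}\Bigr)^{e}.
\]
The product of these three binomial coefficients is thus at most $12\epsilon\binom a2b\binom c6$. Hence the sum \eqref{pull} is at most $(-\frac{10}{9}+12\epsilon C)\binom a2b\binom c6$, which is negative.
\end{proof}

To raise the codimension, we attach trees. For $M\ge2$, \emph{grafting $M$ points} at a marking means gluing to it a fixed curve with trivalent dual tree that carries $M$ new markings. For $M=1$ it means doing nothing. Grafting is a closed embedding of moduli spaces. It sends strata to strata and preserves their special vertices.

Given $\gamma\in A_d(\Mb{n})$, let $\gamma^{[M]}\in A_{d+1}(\Mb{n+M})$ be obtained by pulling $\gamma$ back to $\Mb{n+1}$ and then grafting $M$ points at the new marking. The codimension goes up by $M-1$, and $\gamma^{[M]}$ is effective if $\gamma$ is.

\begin{lemma}\label{graft}
Let $\gamma$ have dimension $d\ge1$. Then
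\begin{equation}\label{product}
K_{\gamma^{[M]}}(x)=\bigl((1+x)^M-1\bigr)K_\gamma(x).
\end{equation}
Suppose in addition that $\gamma$ has even codimension. Then:
\begin{enumerate}
\item $\beta(\gamma^{[M]})=\beta(\gamma)$ for odd $M$, and $\beta(\gamma^{[M]})=M\beta(\gamma)$ for even $M$;
\item grafting an odd number of points at an existing marking does not change $\beta(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may assume that $\gamma$ is a stratum. Its pull-back is the sum of the strata obtained by adding the new marking at one vertex. Such a stratum has at least two special vertices, unless $\gamma$ has a single special vertex and the marking is added there. In that case the vertex gains one branch, whose size after grafting is $M$. Lemma \ref{Kstrata} now gives \eqref{product}, and (1) follows from Definition \ref{defbeta}. In (2) the parities of the branch sizes do not change, so Corollary \ref{betastrata} applies.
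\end{proof}

\begin{proposition}\label{negative}
For $k$ and $n$ as in Theorem \ref{higher}, there is an effective codimension-$k$ cycle on $\Mb{n}$ on which $\beta$ is negative.
\end{proposition}

\begin{proof}
Suppose that $n\ge k+8$. Let $\gamma$ be the pull-back of $\Tb_3$ to $\Mb{n-k+1}$. By Proposition \ref{numbers} and Lemma \ref{graft}(1) with $M=1$, we have $\beta(\gamma)=-1$. The cycle $\gamma^{[k-1]}$ has codimension $k$ in $\Mb{n}$, and $\beta$ takes on it the value $-1$ or $1-k$.

Suppose now that $k$ is even and $n=k+7$. Graft $k-1$ points at one of the nine markings of $\Tb_3$, and use Lemma \ref{graft}(2).
\end{proof}

\begin{remark}
Adding $\Tb_3$ to the list of generators is not enough. By \eqref{product}, the numbers $\kappa$ and $F$ are preserved by pull-back. For $r=3,4,5$, the ratio $F/\kappa$ on $\Tb_r$ takes the increasing values $45/11$, $144/35$ and $70/17$, whereas $F\le4\kappa$ on strata. So for $n\ge16$, the pull-backs of $\Tb_4$ lie outside the cone generated by strata and pull-backs of $\Tb_3$. For $n\ge25$, the pull-backs of $\Tb_5$ lie outside the cone generated by all of these. Both statements remain true on $\Mt{n}$.
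\end{remark}

\section{Seven and eight points in characteristic $2$}
\label{fano}

In this section the ground field has characteristic $2$. We use a surface obtained by projecting a plane configuration from a variable center, a construction studied by Castravet and Tevelev \cite{ct}.

\begin{proposition}
In characteristic $2$, the boundary strata do not generate the cone of effective codimension-$2$ cycles on $\Mt{n}$ for any $n\ge7$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, only $n=7$ and $n=8$ remain. Let $p_1,\dots,p_7$ be the points of $\PP^2(\mathbb{F}_2)$, and let $\Sigma$ be the blow-up of $\PP^2$ at these points. Projecting them from a general point $x$ gives a rational map $\rho\colon\Sigma\dashrightarrow\Mb7$. Its cross-ratios are $\ell_{ij}\ell_{kl}/\ell_{ik}\ell_{jl}$, where $\ell_{ij}(x)=\det(x,p_i,p_j)$. Each of them defines the pencil of conics through four of the points or, if three of the four are collinear, the pencil of lines through the fourth. All these pencils are resolved on $\Sigma$. The cross-ratios embed $\Mb7$ in a product of projective lines (\cite{ghp}), so $\rho$ is a morphism.

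Let $B_2$ and $B_3$ be the sums of the boundary divisors of $\Mb7$ that split off two and three points, respectively. Their pull-backs can be read off from the orders of vanishing of the cross-ratios. Along the strict transform $\Lambda$ of one of the seven $\mathbb{F}_2$-lines, the three points of that line collide to first order. Along the exceptional curve $G$ over $p_i$, the other six points collide to first order in three pairs. Hence
\[
\rho^*B_2=3\sum G,\qquad \rho^*B_3=\sum\Lambda .
\]
The curves $\Lambda$ are disjoint $(-2)$-curves, and each meets three of the curves $G$. No two collinear triples are disjoint, so $\rho^*d_{3,1,3}=0$. This gives the last row of the table below.

For the other rows we restrict boundary divisors to strata, using that the normal bundle at a node is $-\psi-\psi'$. A stratum of type $(3,1,3)$ or $(3,2,2)$ is $\PP^1\times\PP^1$, and we record bidegrees. A stratum of type $(4,1,2)$ or $(2,3,2)$ is $\Mb5$. There we let $L$ be the class $\psi$ at a node, and $E=E_0+\dots+E_3$ the sum of the exceptional curves of the corresponding map to $\PP^2$. In type $(2,3,2)$, the curve $E_0$ is the one where the two nodes meet.
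\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|rrrr}
 & B_2 & B_3 & B_2^2 & B_2B_3 & B_3^2 & d_{3,1,3}\\ \hline
(3,1,3) & (3,3) & (-1,-1) & 18 & -6 & 2 & 1\\
(3,2,2) & (3,0) & (-1,1) & 0 & 3 & -2 & -2\\
(4,1,2) & 6L-3E & E-L & 0 & 6 & -3 & 0\\
(2,3,2) & -3E_0 & 3L+2E_0-E & -9 & 3 & 5 & 6\\ \hline
\Sigma & 3\sum G & \sum\Lambda & -63 & 63 & -14 & 0
\end{array}
\]
The first four rows of numbers are linearly independent. The last row is their combination with coefficients $-2,8,3,3$. There are $70$ strata of type $(3,1,3)$ and $105$ of type $(4,1,2)$. The $\Sym7$-average of the effective class $\rho_*[\Sigma]$ therefore has
\[
z_{3,1,3}=-\frac{2}{70}=-\frac1{35},\qquad z_{2,1,4}=\frac{3}{105}=\frac1{35}.
\]
This settles $n=7$. By \eqref{pull}, the sum of the pull-backs of this class to $\Mb8$ has the coefficient $4z_{3,1,3}+3z_{2,1,4}=-1/35$ at $d_{3,1,4}$. This settles $n=8$.
\end{proof}

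\end{document}
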